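\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title{\large\textbf{The fractional H\'enon-Lane-Emden conjecture\\
via compactly supported subsolutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Lu and Zhang that the
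subcritical fractional H\'enon-Lane-Emden system has no positive entire
solution. Multiplying the two sources by suitable powers of a cutoff
produces a compactly supported subsolution, up to controlled errors, and
such subsolutions obey a Pohozaev inequality in every direction. This
removes the weighted intervals, the distinction between short and long
intervals, and the angular averaging of earlier proofs. In the unweighted
case the energy bound needs neither a Pohozaev identity nor any derivative
of the solution.
\par\smallskip\noindent
\textbf{Keywords:} H\'enon-Lane-Emden system, fractional Laplacian,
Liouville theorem, subsolution, Pohozaev inequality.
\par\smallskip\noindent
\textbf{AMS Subject Classification (2020):} 35R11, 35B53, 45G15.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{From the local system to the interval method}

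The H\'enon-Lane-Emden conjecture concerns the system
\[
\begin{cases}
-\Delta u=|x|^av^p,\\
-\Delta v=|x|^bu^q,
\end{cases}
\qquad x\in\R^N.
\]
It asserts that there is no positive entire solution when
$\frac{N+a}{p+1}+\frac{N+b}{q+1}>N-2$.

Without weights, the scalar case is due to Gidas-Spruck \cite{GS} and the
radial case to Mitidieri \cite{Mi93}. Serrin-Zou \cite{SZ} and
Pol\'a\v{c}ik-Quittner-Souplet \cite{PQS} settled dimension three, and
Souplet \cite{So} dimension four. With weights, Bidaut-V\'eron-Giacomini
\cite{BG} treated radial solutions and Li-Zhang \cite{LZ} dimension three.

OpenAI \cite{OA} proved the conjecture in all dimensions. Mei-Wei
\cite{MW} adapted that proof to the fractional system
\begin{equation}\label{eq:system}
\begin{cases}
(-\Delta)^su=|x|^av^p,\\
(-\Delta)^sv=|x|^bu^q,
\end{cases}
\qquad x\in\R^N,\quad 0<s<1,
\end{equation}
with $a=b=0$, and Li-Lu-Zhang \cite{LLZ} obtained the weighted theorem.
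Hu-Long-Zou \cite{HLZ} extended the method to potentials of every order
and to more general coefficients and nonlinearities. For polyharmonic
systems see also Le \cite{Le}. Mitidieri \cite{Mi26} gave another proof in
the local unweighted case, with rays in place of parallel lines.

The method of \cite{OA} bounds the local energy by a universal constant
and then rescales. The bound comes from a localized Pohozaev identity. Its
cutoff terms are estimated by slicing the superlevel sets of the sources
into intervals and comparing these intervals in pairs. The comparison is
elementary, and most of the work lies in localizing it. In \cite{MW,LLZ}
each interval receives its own weight, and long or unbounded intervals are
discarded. The resulting loss is controlled by averaging over a cap of
directions whose size varies with the point. In \cite{Mi26} the long
intervals are controlled by averaging over the center of the rays.

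\subsection{The problem and the main result}

Assume that
\begin{equation}\label{eq:parameters}
N\ge2,\qquad 0<s<1,\qquad a,b>-2s,\qquad p,q>0,\qquad pq>1.
\end{equation}
Let $(-\Delta)^s$ be the principal-value operator with symbol
$|\xi|^{2s}$, and let
$\mathcal L_{2s}=L^1(\R^N,(1+|x|)^{-N-2s}dx)$. The solution class is that
of \cite{LLZ}.

\begin{definition}\label{def:class}
A positive classical entire solution of \eqref{eq:system} consists of
functions
$u,v\in\mathcal L_{2s}\cap C(\R^N)\cap
C^{1,1}_{\mathrm{loc}}(\R^N\setminus\{0\})$
that are positive and satisfy \eqref{eq:system} at each $x\ne0$.
\end{definition}

Put $\lambda=N-2s$, and let $K(x)=c_{N,s}|x|^{-\lambda}$ be the
fundamental solution of $(-\Delta)^s$. The associated Riesz system is
\begin{equation}\label{eq:riesz}
u=K*G,\quad v=K*F\quad\text{on }\R^N,
\qquad\text{where}\quad F=|x|^bu^q,\quad G=|x|^av^p.
\end{equation}

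\begin{theorem}[{Li-Lu-Zhang \cite[Theorem 1.2]{LLZ}}]\label{thm:main}
Suppose that \eqref{eq:parameters} holds and that
\begin{equation}\label{eq:gamma}
\gamma:=\frac{N+a}{p+1}+\frac{N+b}{q+1}-(N-2s)>0.
\end{equation}
Then \eqref{eq:system} has no positive classical entire solution, and
\eqref{eq:riesz} has no positive continuous solution.
\end{theorem}

The contribution of this paper is a simpler proof. We cut off the sources
\emph{before} slicing them, so that all intervals are bounded and all have
weight one. Cutting off destroys the equations, but two observations show
that this does no harm.

First, the interval comparison needs only upper bounds for the potentials.
It therefore gives a Pohozaev inequality for compactly supported
\emph{subsolutions} (Proposition \ref{prop:sub}). Second, since $pq>1$,
there are exponents $\mu,\nu$ such that $(\eta^\mu F,\eta^\nu G)$ is a
subsolution for any Lipschitz cutoff $\eta$, up to a factor close to one
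and an additive constant (Lemma \ref{lem:cut}).

For $a=b=0$ these two facts give the energy bound in a few lines (Remark
\ref{rem:unweighted}). For general weights we apply them on small balls,
in the radial direction, and add the result to the Pohozaev identity.

\begin{remark}
Several ingredients are not new. The scheme of a universal energy bound
followed by scaling, the interaction measure, the localized identity, and
the interval inequality with its use at the endpoints of level sets come
from \cite{OA}, and in the fractional setting from \cite{MW,LLZ}. The sign
property behind the interval inequality also underlies the continuous
Steiner symmetrization of Carrillo-Hittmeir-Volzone-Yao \cite{CHVY}. We
prove all of these ingredients below. Apart from textbook facts, the only
result quoted is the Liouville theorem for $s$-harmonic functions, which
serves to pass from \eqref{eq:system} to \eqref{eq:riesz}. The critical
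and supercritical results of \cite{LLZ} are not considered here.
\end{remark}

Section \ref{sec:prelim} contains the potential representation and the
elementary estimates. Theorem \ref{thm:main} is proved in Section
\ref{sec:main}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation and elementary estimates}

Everything except Lemma \ref{lem:rep} is proved in the wider range
\begin{equation}\label{eq:wide}
N\ge1,\qquad 0<2s<N,\qquad a,b>-2s,\qquad p,q>0,\qquad pq>1.
\end{equation}
The positive constants $c,C$ depend only on $N,s,a,b,p,q$, whereas $C'$
may also depend on the solution. Balls $B_r$ are centered at the origin.
We write
\[
S=\frac1{p+1}+\frac1{q+1}<1,\qquad
m(h)=\int_{\R^N}\frac{h(y)}{(1+|y|)^{\lambda}}\,dy .
\]

For $0<\delta\le1$ let $K_\delta(x)=c_{N,s}\max\{|x|,\delta\}^{-\lambda}$.
This kernel is Lipschitz, increases to $K$ as $\delta\downarrow0$, and
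satisfies
\begin{equation}\label{eq:grad}
\nabla K_\delta(x)=-\lambda\frac{x}{|x|^2}K(x)\one_{\{|x|>\delta\}}
\qquad(|x|\ne\delta).
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:triangle}
|x-y|\le(1+|x|)(1+|y|),\qquad
\max\{|x-y|,\delta\}\ge\frac{\delta(1+|y|)}{2+|x|}.
\end{equation}
For $\sigma>-2s$ we also have, locally uniformly in $x$,
\begin{equation}\label{eq:near}
\int_{B_\delta(x)}K(x-y)|y|^\sigma\,dy\longrightarrow0
\qquad(\delta\downarrow0).
\end{equation}
This is clear for $\sigma\ge0$. For $\sigma<0$, the inequality
$|x-y|^{-\lambda}|y|^\sigma\le|x-y|^{\sigma-\lambda}+|y|^{\sigma-\lambda}$
bounds the integral by a multiple of $\delta^{\sigma+2s}$.

The following iteration lemma is due to Giaquinta-Giusti \cite{GG}.

\begin{lemma}\label{lem:iter}
Let $0<\theta<1$ and $H,M>0$. If $\phi\ge0$ is bounded on $[r_0,r_1]$ and
\[
\phi(r)\le\theta\phi(R)+H(R-r)^{-M}\qquad(r_0\le r<R\le r_1),
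\]
then $\phi(r_0)\le C(\theta,M)H(r_1-r_0)^{-M}$.
\end{lemma}
\begin{proof}
Choose $\tau\in(0,1)$ with $\theta\tau^{-M}<1$, iterate along the radii
$r_1-\tau^j(r_1-r_0)$, $j\ge0$, and sum the geometric series.
\end{proof}

\subsection{From the differential system to the potentials}

The next lemma is due to Li-Yu-Zhang, as quoted in
\cite[Lemmas 2.1 and 2.2]{LLZ}. The argument is standard; compare
\cite[Proposition 1.1]{MW}. It uses the following Liouville theorem
\cite[Theorem 1.1]{Fa}, \cite[Theorem 1.3]{CDL}: \emph{if $0<s<1$,
$h\in\mathcal L_{2s}$ and $(-\Delta)^sh=0$ in $\mathcal D'(\R^N)$, then
$h$ is affine.}

\begin{lemma}\label{lem:rep}
Under \eqref{eq:parameters}, a positive classical entire solution of
\eqref{eq:system} is a positive continuous solution of \eqref{eq:riesz}.
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(\R^N\setminus\{0\})$, symmetry of the truncated
singular integrals gives $\int u(-\Delta)^s\phi=\int G\phi$. For a general
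$\phi\in C_c^\infty(\R^N)$, apply this to $\phi-\phi_\delta$, where
$\phi_\delta=\phi\,\vartheta(\cdot/\delta)$ and $\vartheta\in C_c^\infty$
equals one near zero. By scaling,
$|(-\Delta)^s\phi_\delta|\le C_\phi\delta^N(\delta+|x|)^{-N-2s}$. The two
errors are thus $O(\delta^{N-2s})$ and $O(\delta^{N+a})$. Hence
$(-\Delta)^su=G$ in $\mathcal D'(\R^N)$.

The function $h_R=u-K*(G\one_{B_R})\in\mathcal L_{2s}$ satisfies
$(-\Delta)^sh_R=G\one_{\R^N\setminus B_R}\ge0$ and
$\liminf_{|x|\to\infty}h_R\ge0$. Its mollifications are nonnegative, since
at a negative global minimum their fractional Laplacian would be negative.
So $h_R\ge0$, and letting $R\to\infty$ gives $K*G\le u$ almost everywhere.
By \eqref{eq:triangle}, $m(G)<\infty$, and likewise $m(F)<\infty$. Hence
$K_\delta*G$ is continuous by \eqref{eq:triangle}, and $K*G$ is continuous
by \eqref{eq:near}.

Let $h=u-K*G$. Since $0\le h\le h_R\le u$, dominated convergence gives
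$(-\Delta)^sh=0$. Being affine and nonnegative, $h$ is constant. If $h>0$,
then $F\ge h^q|x|^b$, and $b>-2s$ forces $m(F)=\infty$. Therefore $u=K*G$
everywhere, and in particular $u(0)>0$. The same argument applies to $v$.
\end{proof}

\subsection{Source integrals and scaling}

From now on \eqref{eq:wide} holds and $(u,v)$ is a positive continuous
solution of \eqref{eq:riesz}.

\begin{lemma}\label{lem:mass}
We have $m(F)+m(G)\le C$.
\end{lemma}
\begin{proof}
By \eqref{eq:triangle}, $u\ge c\,m(G)$ and $v\ge c\,m(F)$ on $B_1$. So the
positive numbers $m(F),m(G)$ are finite, and integration over $B_1$ gives
$m(F)\ge c\,m(G)^q$ and $m(G)\ge c\,m(F)^p$. Since $pq>1$, both are
bounded.
\end{proof}

Define $\alpha,\beta$ by $p\beta-\alpha=2s+a$ and $q\alpha-\beta=2s+b$. A
change of variables shows that
\begin{equation}\label{eq:dilation}
\bigl(R^\alpha u(R\,\cdot),\,R^\beta v(R\,\cdot)\bigr),\qquad R>0,
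\end{equation}
also solves \eqref{eq:riesz}. Moreover,
\begin{equation}\label{eq:exponent}
(q+1)\alpha-(N+b)=(p+1)\beta-(N+a)=\alpha+\beta-\lambda=\frac{\gamma}{1-S}.
\end{equation}
For the last equality, divide the first two expressions by $q+1$ and
$p+1$, respectively, and add.

\subsection{Regularity along rays}

Only the radial derivative is needed, and only to justify the Pohozaev
identity.

\begin{lemma}\label{lem:reg}
In $B_2\setminus\{0\}$ the functions $u,v$ are locally Lipschitz along
each ray from the origin, and $|x|(|\partial_ru|+|\partial_rv|)\le C'$.
\end{lemma}
\begin{proof}
Fix $\tau\in[1/2,1)$ and put
$\omega(r)=\sup_{x\in B_r}(|u(\tau x)-u(x)|+|v(\tau x)-v(x)|)$. Let
$2\le r<R\le3$, $\delta=R-r$ and $x\in B_r$. Write
$K=(K-K_{\tau\delta})+K_{\tau\delta}$ and rescale the first part:
\[
u(\tau x)=\tau^{a+2s}\int_{B_\delta(x)}(K-K_\delta)(x-y)|y|^av(\tau y)^p\,dy
+c_{N,s}\int\frac{G(y)\,dy}{\max\{|\tau x-y|,\tau\delta\}^{\lambda}}.
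\]
The maximum is $3$-Lipschitz in $\tau\in[1/2,1]$, and it is at least
$\delta(1+|y|)/10$ by \eqref{eq:triangle}. On $B_3$ the function $v$ lies
between two positive constants. Subtracting the same formula with $\tau=1$
therefore gives
\[
|u(\tau x)-u(x)|\le C'\omega(R)\int_{B_\delta(x)}K(x-y)|y|^a\,dy
+C'(1-\tau)\delta^{-\lambda-1}.
\]
The analogous bound holds for $v$. By \eqref{eq:near} there is
$\delta_0\in(0,1]$, independent of $\tau$, such that
\[
\omega(r)\le\tfrac12\omega(R)+C'(1-\tau)(R-r)^{-\lambda-1}
\qquad(2\le r<R\le2+\delta_0).
\]
Lemma \ref{lem:iter} yields $\omega(2)\le C'(1-\tau)$, which is the
assertion.
\end{proof}

\section{Subcritical nonexistence}\label{sec:main}

\subsection{The cutoff and the interaction measure}

The measure $d\pi=K(x-y)F(x)G(y)\,dx\,dy$ has marginals $Fu\,dx$ and
$Gv\,dy$. It gives no mass to the diagonal, so we always take $x\ne y$.
With $\chi_R(x,y)=\one_{B_R}(x)+\one_{B_R}(y)$, the local energy is
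\[
E(R)=\int_{B_R}(Fu+Gv)=\iint\chi_R\,d\pi .
\]
It is finite because $a,b>-N$. By \eqref{eq:triangle} and Lemma
\ref{lem:mass}, separated pairs carry a universally bounded part of it:
\begin{equation}\label{eq:far}
\iint_{|x-y|\ge\delta}\chi_2\,d\pi\le C\delta^{-\lambda}
\qquad(0<\delta\le1).
\end{equation}

Fix $1\le r<R\le2$ and put $\ell=R-r$. Let $\psi$ be smooth, radial and
nonincreasing, equal to one on $B_r$ and to zero outside $B_{r+\ell/2}$,
with $|\nabla^j\psi|\le C\ell^{-j}$ for $j=1,2$. Set
\[
X(x)=\psi(x)x,\qquad w(x)=-x\cdot\nabla\psi(x)\ge0.
\]
Then $w$ is supported in $\{r\le|x|\le r+\ell/2\}$, and
\begin{equation}\label{eq:cutoff}
\nabla X=\psi\,\mathrm{Id}-w\,\frac{x\otimes x}{|x|^2},\qquad
w+|\nabla X|\le C\ell^{-1},\qquad |\nabla w|+|\nabla^2X|\le C\ell^{-2}.
\end{equation}
For $z\ne0$ define
\[
D_z(x,y)=\frac{((x-y)\cdot z)^2}{|x-y|^2|z|^2},\qquad
T_z(x,y)=w(z)\bigl(S-\lambda D_z(x,y)\bigr),
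\]
and put $T_0=0$. Since $w=0$ on $B_1$, the function $z\mapsto T_z(x,y)$ is
Lipschitz with constant $C\ell^{-2}$.

\subsection{The localized Pohozaev identity}

\begin{lemma}\label{lem:poh}
The function
\[
P(x,y)=\frac{(N+b)\psi(x)-w(x)}{q+1}+\frac{(N+a)\psi(y)-w(y)}{p+1}
-\lambda\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}
\]
satisfies
\begin{equation}\label{eq:P}
\iint P\,d\pi=0,\qquad |P|\le C\ell^{-1}\chi_R,\qquad
|P-\gamma\psi(x)+T_x|\le C\ell^{-2}|x-y|.
\end{equation}
\end{lemma}
\begin{proof}
The two bounds follow from \eqref{eq:cutoff} and Taylor's formula.

Since $X$ is radial, all integrations by parts below take place along
rays. They produce no term at the origin, because $a,b>-N$. By Lemma
\ref{lem:reg}, the compactly supported functions $\dv(FX)$ and $\dv(GX)$
are bounded by $C'|x|^b$ and $C'|x|^a$, so they are integrable.
Integration by parts and \eqref{eq:grad} give
\[
\int(K_\delta*G)\dv(FX)+\int(K_\delta*F)\dv(GX)
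=\lambda\iint_{|x-y|>\delta}
\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\pi .
\]
Here Fubini's theorem applies because $K_\delta\le K$ and
$|\nabla K_\delta|\le\lambda\delta^{-1}K$. Let $\delta\downarrow0$ by
dominated convergence. The first term on the left tends to
\[
\int u\dv(FX)=-\frac1{q+1}\int|x|^bX\cdot\nabla(u^{q+1})
=\int\frac{(N+b)\psi-w}{q+1}\,Fu,
\]
and the second to the analogous integral of $Gv$. This is
$\iint P\,d\pi=0$.
\end{proof}

\subsection{Estimate for the cutoff term by subsolutions}

It remains to control the term $T_x$ in \eqref{eq:P}.

\subsubsection{The comparison on two intervals}

The next lemma is the interval inequality of \cite{OA} with both weights
equal to one; see also \cite[Lemma 4.1]{MW}.

\begin{lemma}\label{lem:interval}
Let $k:\R\to\R$ be Lipschitz, even, and nonincreasing on $[0,\infty)$. For
bounded intervals $I=(\xi_-,\xi_+)$ and $J=(\zeta_-,\zeta_+)$, and with
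$h=\xi-\zeta$,
\[
\iint_{I\times J}\bigl(2k(h)+hk'(h)\bigr)\,d\xi\,d\zeta
\le\frac12\sum_\pm\iint_{I\times J}
\bigl(k(\xi_\pm-\zeta)+k(\xi-\zeta_\pm)\bigr)\,d\xi\,d\zeta .
\]
\end{lemma}
\begin{proof}
Let $\xi_0,\zeta_0$ be the midpoints. The right side is the integral over
$I\times J$ of
\[
\partial_\xi[(\xi-\xi_0)k(h)]+\partial_\zeta[(\zeta-\zeta_0)k(h)]
=2k(h)+hk'(h)+(\zeta_0-\xi_0)k'(h).
\]
So the right side minus the left side equals
\[
(\zeta_0-\xi_0)\int_J\bigl[k(\xi_+-\zeta)-k(\xi_--\zeta)\bigr]\,d\zeta .
\]
The bracket is odd about $\xi_0$ and nonnegative for $\zeta>\xi_0$. If
$\zeta_0\ge\xi_0$, reflection about $\xi_0$ maps $J\cap(-\infty,\xi_0)$
into $J$, so the integral is nonnegative. If $\zeta_0\le\xi_0$, it is
nonpositive for the same reason.
\end{proof}

\subsubsection{A Pohozaev inequality for subsolutions}

\begin{proposition}\label{prop:sub}
Let $f,g\in C_c(\R^N)$ be nonnegative. Suppose that, for some constants
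$A,B,H\ge0$,
\begin{equation}\label{eq:sub}
K*g\le Af^{1/q}+H\ \text{ on }\{f>0\},\qquad
K*f\le Bg^{1/p}+H\ \text{ on }\{g>0\}.
\end{equation}
Then, for every unit vector $e$,
\begin{equation}\label{eq:subpoh}
\begin{split}
&\iint(2-\lambda D_e)K(x-y)f(x)g(y)\,dx\,dy\\
&\qquad\le\frac{qA}{q+1}\int f^{1+1/q}+\frac{pB}{p+1}\int g^{1+1/p}
+H\int(f+g).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
For $0<t<f(x)$, let $x_\pm(x,t)$ be the endpoints of the component of
$\{f>t\}\cap(x+\R e)$ that contains $x$. This interval is bounded, and
$f(x_\pm)=t$. The distances $|x_\pm-x|$ are lower semicontinuous in
$(x,t)$, so $x_\pm$ are measurable. Define $y_\pm(y,t')$ from $g$ in the
same way.

Fix $t,t'>0$ and $z,z'\in e^\perp$, and let $k(h)=K_\delta(z-z'+he)$. For
$x=z+\xi e$ and $y=z'+\zeta e$, \eqref{eq:grad} gives
$hk'(h)=-\lambda D_e(x,y)K(x-y)\one_{\{|x-y|>\delta\}}$. Apply Lemma
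\ref{lem:interval} to each component of $\{f>t\}$ on $z+\R e$ and each
component of $\{g>t'\}$ on $z'+\R e$. Sum over all these pairs, and
integrate in $z,z',t,t'$. (For $N=1$ there is no integration in $z,z'$.)
The integrands are bounded and the domain has finite measure. Since
$\int_0^\infty\one_{\{f>t\}}\,dt=f$, and likewise for $g$, we obtain
\[
\begin{split}
&\iint\bigl(2-\lambda D_e\one_{\{|x-y|>\delta\}}\bigr)
K_\delta(x-y)f(x)g(y)\,dx\,dy\\
&\quad\le\frac12\sum_\pm\left[
\int\!\!\int_0^{f(x)}(K_\delta*g)(x_\pm)\,dt\,dx
+\int\!\!\int_0^{g(y)}(K_\delta*f)(y_\pm)\,dt'\,dy\right].
\end{split}
\]
By \eqref{eq:sub}, $(K_\delta*g)(x_\pm)\le At^{1/q}+H$ and
$(K_\delta*f)(y_\pm)\le B(t')^{1/p}+H$. Integrating these bounds gives the
right side of \eqref{eq:subpoh}. On the left, let $\delta\downarrow0$ by
dominated convergence.
\end{proof}

\subsubsection{Cutting off a solution}

Put $\mu=\lambda(q+1)$ and $\nu=\lambda(p+1)$. Then $\mu,\nu\ge\lambda$,
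and $pq>1$ gives $\nu\ge\mu/q$ and $\mu\ge\nu/p$.

\begin{lemma}\label{lem:cut}
Let $\eta:\R^N\to[0,1]$ be $L$-Lipschitz and vanish outside $B_2$. Set
$f=\eta^\mu F$ and $g=\eta^\nu G$. For $0<\eps\le1$ and $x\ne0$,
\[
\begin{aligned}
K*g&\le(1+C\eps)|x|^{-b/q}f^{1/q}+C(L/\eps)^\lambda,\\
K*f&\le(1+C\eps)|x|^{-a/p}g^{1/p}+C(L/\eps)^\lambda.
\end{aligned}
\]
\end{lemma}
\begin{proof}
The points $y$ with $\eta(y)\le(1+\eps)\eta(x)$ contribute at most
$(1+\eps)^\nu\eta(x)^\nu u(x)$ to $(K*g)(x)$, and
\[
\eta^\nu u\le\eta^{\mu/q}u=|x|^{-b/q}f^{1/q}.
\]
Every other point $y$ lies in $B_2$ and satisfies
$L|x-y|\ge\eta(y)-\eta(x)\ge\eps\eta(y)/2$. Since $\nu\ge\lambda$, this
gives $K(x-y)\eta(y)^\nu\le C(L/\eps)^\lambda$. By Lemma \ref{lem:mass},
$\int_{B_2}G\le C$, and the first inequality follows. The second is
symmetric.
\end{proof}

\begin{remark}[The unweighted case]\label{rem:unweighted}
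If $a=b=0$ and $\gamma>0$, the energy bound now follows without Lemmas
\ref{lem:reg} and \ref{lem:poh}. Let
$E^*(r)=\max\{\int_{B_r}Fu,\int_{B_r}Gv\}$. In Lemma \ref{lem:cut} take
$\eta=1$ on $B_{r+\ell/2}$, $\eta=0$ outside $B_R$, and $L=2/\ell$. Sum
\eqref{eq:subpoh} over an orthonormal basis, use $\sum_iD_{e_i}=1$, and
divide by $N$:
\[
\Bigl(2-\frac\lambda N\Bigr)\pi(B_{r+\ell/2}\times B_{r+\ell/2})
\le(1+C\eps)(2-S)E^*(R)+C(\eps\ell)^{-\lambda}.
\]
Together with \eqref{eq:far}, this gives
\[
E^*(r)\le(1+C\eps)\,\frac{2-S}{2-\lambda/N}\,E^*(R)
+C\eps^{-\lambda}(R-r)^{-\lambda}.
\]
The condition $\gamma>0$ says exactly that the fraction is less than one.
Fix $\eps$ small. Then Lemma \ref{lem:iter} yields $E^*(1)\le C$.
\end{remark}

\subsubsection{Application on small balls}

We return to general weights, which are almost constant on small balls
away from the origin.

\begin{proposition}\label{prop:Q}
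For $0<\eps\le\ell/4$ there is a measurable function $Q(x,y)$ such that
\begin{equation}\label{eq:Q}
\begin{gathered}
\iint Q\,d\pi\le C\ell^{-1}\eps^{-N-3\lambda},\qquad
|Q|\le C\ell^{-1}\chi_R,\\
|Q-T_x|\le C\ell^{-2}\eps\quad\text{if }|x-y|\le\eps^2.
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Let $z\in\operatorname{supp}w$, so that
$B_\eps(z)\subset B_R\setminus B_{1/2}$. The cutoff
\[
\eta_z(x)=\min\{1,\eps^{-2}(\eps-|x-z|)_+\}
\]
equals one on $B_{\eps-\eps^2}(z)$, vanishes outside $B_\eps(z)$, and is
$\eps^{-2}$-Lipschitz. On $B_\eps(z)$ the ratio $|x|/|z|$ lies in
$[1-\eps,1+\eps]$. By Lemma \ref{lem:cut}, the continuous functions
$f=\eta_z^\mu F$ and $g=\eta_z^\nu G$ satisfy \eqref{eq:sub} with
\[
A=(1+C\eps)|z|^{-b/q},\qquad B=(1+C\eps)|z|^{-a/p},\qquad
H=C\eps^{-3\lambda}.
\]
On this ball, $Af^{1+1/q}\le(1+C_0\eps)Fu$ and
$Bg^{1+1/p}\le(1+C_0\eps)Gv$, where $C_0=C_0(N,s,a,b,p,q)$. Also
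$\int(f+g)\le C$ by Lemma \ref{lem:mass}. Thus \eqref{eq:subpoh} with
$e=z/|z|$ gives $\iint Q_z\,d\pi\le C\eps^{-3\lambda}$, where
\[
\begin{split}
Q_z(x,y)={}&(2-\lambda D_z)\,\eta_z(x)^\mu\eta_z(y)^\nu\\
&-(1+C_0\eps)\left(\frac{q}{q+1}\one_{B_\eps(z)}(x)
+\frac{p}{p+1}\one_{B_\eps(z)}(y)\right).
\end{split}
\]
Define
\[
Q(x,y)=\frac1{|B_\eps|}\int w(z)Q_z(x,y)\,dz .
\]
The first two bounds in \eqref{eq:Q} follow from $0\le w\le C\ell^{-1}$,
the inequality $|Q_z|\le C(\one_{B_\eps(z)}(x)+\one_{B_\eps(z)}(y))$, and
Fubini's theorem.

Now let $|x-y|\le\eps^2$. If $|z-x|<\eps-2\eps^2$, then
$\eta_z(x)=\eta_z(y)=1$. Since $\frac q{q+1}+\frac p{p+1}=2-S$, we get
\[
w(z)Q_z=T_z-C_0\eps(2-S)w(z),\qquad\text{so that}\qquad
|w(z)Q_z-T_x|\le C\ell^{-2}\eps .
\]
These points $z$ form a ball of volume $(1-2\eps)^N|B_\eps|$. If
$|z-x|\ge\eps+\eps^2$, then $Q_z=0$. The remaining shell has volume at
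most $C\eps|B_\eps|$. As $w|Q_z|$ and $|T_x|$ are at most $C\ell^{-1}$,
the last bound in \eqref{eq:Q} follows.
\end{proof}

\subsection{Absorption and scaling}

We now obtain the integral statement in the whole range \eqref{eq:wide}.
In this generality it is also contained in \cite[Theorem 1.1]{HLZ}.

\begin{theorem}\label{thm:riesz}
Under \eqref{eq:wide} and \eqref{eq:gamma}, the system \eqref{eq:riesz}
has no positive continuous solution.
\end{theorem}
\begin{proof}
Suppose that $(u,v)$ is such a solution, and let $0<\eps\le\ell/4$. Near
the diagonal the terms $T_x$ in \eqref{eq:P} and \eqref{eq:Q} cancel in
the sum $P+Q$. Since $|\psi(x)-\psi(y)|\le C\ell^{-1}|x-y|$, we have for
all $x\ne y$
\[
\frac\gamma2\bigl(\psi(x)+\psi(y)\bigr)
\le P+Q+C\ell^{-2}\bigl(\eps+\one_{\{|x-y|>\eps^2\}}\bigr)\chi_R .
\]
(Where $\chi_R=0$, every term vanishes.) Integrate against $\pi$ and use
\eqref{eq:far}, \eqref{eq:P} and \eqref{eq:Q}:
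\[
\frac\gamma2E(r)\le C_1\ell^{-2}\bigl(\eps E(R)+\eps^{-N-3\lambda}\bigr),
\qquad C_1=C_1(N,s,a,b,p,q).
\]
With $\eps=\ell^2\min\{1/4,\gamma/(4C_1)\}$, this becomes
\[
E(r)\le\tfrac12E(R)+C(R-r)^{-2-2N-6\lambda}\qquad(1\le r<R\le2).
\]
Lemma \ref{lem:iter} gives $E(1)\le C$, with one constant for all
solutions.

Apply this bound to the solution \eqref{eq:dilation}. By
\eqref{eq:exponent}, its energy in $B_1$ is $R^{\gamma/(1-S)}E(R)$. Hence
\[
0<E(1)\le E(R)\le CR^{-\gamma/(1-S)}\qquad\text{for all }R\ge1,
\]
which is impossible because $\gamma>0$ and $S<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions \eqref{eq:parameters} imply \eqref{eq:wide}. Theorem
\ref{thm:riesz} therefore rules out positive continuous solutions of
\eqref{eq:riesz}. By Lemma \ref{lem:rep}, it also rules out positive
classical entire solutions of \eqref{eq:system}.
\end{proof}

\begingroup
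\raggedright
\endgroup
\end{document}
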